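\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Counting solitary points of maximally inflected plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
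A real rational plane curve is maximally inflected if all of its flexes are real. Kharlamov and Sottile conjectured that the number of solitary points of such a curve does not change under isotopy. We disprove this in every degree \(d\ge5\). Along a single isotopy the number can go from its minimum \(d-2\) to within \(d/2\) of its maximum \((d-1)(d-2)/2\), and it is constant on only an exponentially small proportion of the isotopy classes. Its parity is invariant, and we show that it gives the local degree of the Wronski map, as proposed by Brazelton, McKean and Sottile. Both results come from counting solitary points in the iterated limit that White uses to label Schubert intersections by standard tableaux.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A rational curve \(\PP^1\to\PP^2\) of degree \(d\), not contained in a line, has \(3(d-2)\) flexes when these are counted as roots of the Wronskian of its three coordinates. Kharlamov and Sottile~\cite{KS03} call a real rational curve \emph{maximally inflected} if all of these roots are real. We say it is \emph{simple} if they are also distinct. Throughout we put
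\[ k=d-2, \qquad g=\tfrac12(d-1)(d-2)=\tfrac12k(k+1). \]

Prescribing the flexes is a Schubert problem for osculating flags. By the theorem of Mukhin, Tarasov and Varchenko~\cite{MTV09a,MTV09b}, all of its solutions are real and reduced when the prescribed points are real and distinct. Any \(3k\) points of \(\RR\PP^1\) are therefore the flexes of as many simple maximally inflected curves, up to projective equivalence, as there are standard tableaux of shape \((k,k,k)\).

A general such curve is \emph{nodal}: its singularities are \(g\) ordinary double points. A real node is a \emph{crossing} if its branches are real, and a \emph{solitary point} if they are complex conjugate. We write \(\delta(C)\) for the number of solitary points of \(C\). For simple nodal curves, Kharlamov and Sottile deduced from Klein's formula that
\begin{equation}
\label{eq:KS-bounds}
 k\le\delta(C)\le g,
\end{equation}
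and they constructed curves attaining each of the two bounds.

\subsection{Solitary points and isotopies}

An \emph{isotopy} is a continuous family of maximally inflected curves in which the points of ramification keep their types and remain distinct. Crossings can appear and disappear during an isotopy. In the examples of low degree computed by Kharlamov and Sottile this never happened to solitary points, which led to the following conjecture (see~\cite{KS03}, \cite[Section~6]{Sot10} and~\cite[Chapter~13]{Sot11}).

\begin{Conjecture}
Isotopic maximally inflected curves have the same number of solitary points.
\end{Conjecture}

For maps to \(\PP^1\) with real critical points, the topological invariants are the nets of Eremenko and Gabrielov~\cite{EG02a}, which gave the first case of the Shapiro--Shapiro conjecture. The conjecture above would supply a topological invariant one dimension higher. We show that it is false, even for simple curves.

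\begin{Theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every \(d\ge5\) there is an isotopy of simple maximally inflected curves of degree \(d\) from a nodal curve with \(k\) solitary points to a nodal curve with \(g-\lfloor k/2\rfloor>k\) solitary points.
\item Among the isotopy classes of simple maximally inflected curves of degree \(d\), the proportion in which all nodal curves have the same number of solitary points tends to zero exponentially fast as \(d\to\infty\).
\end{enumerate}
\end{Theorem}

What remains invariant is the \emph{Welschinger sign} \((-1)^{\delta(C)}\)~\cite{Wel05}. A simple curve with no flex at \(\infty\) carries a second sign, the local degree of the real Wronski map, which was computed in~\cite{EG02b} (for arithmetic versions of this degree see~\cite{BL26}). In a lecture on joint work with Brazelton and McKean, Sottile~\cite{SotL} proposed that the two signs agree. We confirm this. The local degree depends on a choice of orientations, which we fix in Section~\ref{sec:local-degree}.

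\begin{Theorem}
\label{thm:sign}
Let \(C\) be a simple nodal maximally inflected curve with no flex at \(\infty\). The local degree of the Wronski map at \(C\) is \((-1)^{g-\delta(C)}\).
\end{Theorem}

\begin{Remark}
For \(d\le4\) the bounds~\eqref{eq:KS-bounds} differ by at most one, so the invariance of parity proves the conjecture for simple nodal curves. Degree five is thus the first in which it can fail for them. Example~\ref{exm:quintic} gives a counterexample of degree five with non-simple ramification, which can be checked by hand and is independent of the rest of the paper.
\end{Remark}

\subsection{An explicit count}
\label{sec:explicit-count}

We record a standard tableau of shape \((k,k,k)\) by its \emph{lattice word} \(w=w_1\cdots w_{3k}\), where \(w_n\in\{1,2,3\}\) is the row containing \(n\). Let \(\lambda^{(n)}\) be the shape filled by \(1,\dots,n\) and put
\[ m_n=\gcd\bigl(\lambda^{(n)}_1-\lambda^{(n)}_2+1,\ \lambda^{(n)}_2-\lambda^{(n)}_3+1\bigr). \]
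Call \(n\) a \emph{turn} of \(w\) if \(1\le n<3k\) and exactly one of \(w_n\) and \(w_{n+1}\) equals \(2\). Let \(N_{ij}(w)\) be the number of pairs \(p<q\) with \(w_p=i\) and \(w_q=j\). Define
\begin{equation}
\label{eq:delta-w}
 \delta(w)=g-N_{31}(w)-\sum_{n\text{ a turn}}(m_n-1).
\end{equation}
We write \(t_1\ll t_2\ll\cdots\) to mean that each \(t_n\) exceeds a positive bound depending on \(t_1,\dots,t_{n-1}\).

\begin{Theorem}
\label{thm:count}
For \(t_1\ll t_2\ll\cdots\ll t_{3k}\), the curve
\begin{equation}
\label{eq:model}
 u\longmapsto\Bigl[\,u^2\prod_{w_n=1}(u-t_n)\ :\ u\prod_{w_n=2}(u-t_n)\ :\ \prod_{w_n=3}(u-t_n)\,\Bigr]
\end{equation}
is simple and maximally inflected, and its label in the sense of White~\cite{Whi19} is \(w\). Every sufficiently close real nodal rational curve of degree \(d\) has exactly \(\delta(w)\) solitary points.
\end{Theorem}

This also fills in the range between the two constructions of~\cite{KS03}.

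\begin{Corollary}
\label{cor:all-values}
For \(d\ge3\), every integer allowed by~\eqref{eq:KS-bounds} is the number of solitary points of a simple nodal maximally inflected curve of degree \(d\).
\end{Corollary}

\subsection{Method of proof}

The idea we use is that of White~\cite{Whi19}. He labels a solution of the Schubert problem by sending the roots of its Wronskian to infinity one at a time, and recording which box is lost at each stage. He shows that this label agrees with Speyer's~\cite{Spe14}, and compares it with the spectrum of the Gaudin Hamiltonians by following the Bethe roots through the same limit. We follow the solitary points instead.

When the last flex goes to infinity, the parameter line breaks into two parts joined by a long annulus, the \emph{neck}. On one part we see the previous curve. On the other we see a curve with a single binomial coordinate, whose solitary points are easy to count. On the neck the map is close to an \(m_n\)-fold cover of a monomial curve, and we show that the neck carries either \(m_n-1\) solitary points or none. Adding these contributions gives~\eqref{eq:delta-w}.

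By work of Purbhoo~\cite{Pur10,Pur13} and Speyer, isotopy classes correspond to orbits of promotion on tableaux. The function \(\delta(w)\) is not constant on these orbits, and this is the source of Theorem~\ref{thm:main}.

Building real solutions by adding one widely separated root at a time goes back to Eremenko and Gabrielov~\cite{EG02b}. Reading the topology of a curve from its pieces at different scales is the principle of Viro's patchworking~\cite{Vir06}, which was applied to maximally inflected curves in~\cite{KS03}.

\subsection{Structure of paper}

Section~\ref{sec:curves} recalls the labelling and its relation to isotopy, and sets up the counting of solitary points. Section~\ref{sec:adding} analyses one step of the limit and proves Theorem~\ref{thm:count}. The two signs are compared in Section~\ref{sec:signs}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:isotopies}.

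\section{Maximally inflected curves}
\label{sec:curves}

Here we state the three known theorems on which the paper depends, and prove two elementary lemmas about solitary points.

\subsection{Preliminaries}

Let \(\lambda=(\lambda_1,\lambda_2,\lambda_3)\) be a partition of \(n\) and put \(e_j=\lambda_j+3-j\). A \emph{triple of shape \(\lambda\)} is a triple \(f=(f_1,f_2,f_3)\) of monic polynomials in \(\RR[u]\) with \(\deg f_j=e_j\). The spans of these triples form a real Schubert cell \(\Omega_\lambda\cong\RR^n\). We attach to \(\lambda\) the positive integers
\[ a=e_1-e_2,\qquad b=e_2-e_3,\qquad m=\gcd(a,b). \]
The \emph{Wronskian} of \(f\) is
\[ \Wr(f)=(f\times f')\cdot f''=\Delta_\lambda u^n+\cdots,\qquad \Delta_\lambda=-ab(a+b). \]

We call \(f\) and its span \emph{admissible} if \(\Wr(f)\) has \(n\) distinct real roots \(z_1<\dots<z_n\). The derivative of \(\Wr(f)\) is \((f\times f')\cdot f'''\), so for admissible \(f\) the vector \(f\times f'\) has no zero in \(\CC\). In other words the map \(u\mapsto[f(u)]\) has no base points and is an immersion on \(\CC\).

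The admissible spaces of shape \((k,k,k)\) are precisely the simple maximally inflected curves of degree \(d\) with no flex at \(\infty\), taken up to real projective transformations of the plane.

\begin{Theorem}[\cite{MTV09a,MTV09b}]
\label{thm:MTV}
Taking roots of the Wronskian makes the set of admissible spaces in \(\Omega_\lambda\) an analytic covering of \(\{z\in\RR^n: z_1<\dots<z_n\}\). Its degree is the number of standard tableaux of shape \(\lambda\).
\end{Theorem}

The base is contractible, so the covering is trivial. We call its sheets \emph{chambers}.

\subsection{Labelling the chambers}

Let \(V\in\Omega_\lambda\) be admissible. Move \(V\) in its chamber so that \(z_1,\dots,z_{n-1}\) stay fixed and \(z_n\to+\infty\).

\begin{Theorem}[\cite{Whi19}]
\label{thm:White}
The space \(V\) tends in the Grassmannian to an admissible space \(V_\infty\), whose shape is \(\lambda\) with one box removed, say from row \(i\). Define the label of \(V\) recursively as the label of \(V_\infty\) followed by the letter \(i\). This labelling agrees with that of Speyer~\cite{Spe14}. It is constant on chambers, and gives a bijection between the chambers and the lattice words of standard tableaux of shape \(\lambda\).
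\end{Theorem}

\subsection{Promotion and isotopy}
\label{sec:promotion}

Let \(w\) be a lattice word of shape \((k,k,k)\), with \(k\ge1\). Let \(p\ge1\) be the first position at which \(\lambda^{(p)}_1=\lambda^{(p)}_2\), and let \(q>p\) be the first later position at which \(\lambda^{(q)}_2=\lambda^{(q)}_3\). Then \(w_p=2\) and \(w_q=3\). The word \(\pr(w)\) is obtained by changing \(w_p\) to \(1\), changing \(w_q\) to \(2\), deleting \(w_1\), and appending a \(3\). This is Sch\"utzenberger's \emph{promotion}: \(p\) and \(q\) are the two entries that move up when \(1\) is removed from the tableau by jeu de taquin.

\begin{Theorem}[\cite{Pur10,Pur13,Spe14}]
\label{thm:promotion}
Let \(V\) be admissible of shape \((k,k,k)\), with label \(w\). Reparametrise the curve by an element of \(\mathrm{PSL}_2(\RR)\), so that a point between \(z_1\) and \(z_2\) becomes \(\infty\). The new label is \(\pr(w)\).
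\end{Theorem}

In particular \(\pr^{3k}\) is the identity.

\begin{Corollary}
\label{cor:orbits}
The isotopy classes of simple maximally inflected curves of degree \(d\) correspond to the orbits of \(\pr\). Every curve in a class has a reparametrisation in each chamber of the corresponding orbit.
\end{Corollary}

\begin{proof}
Chambers are connected, as are \(\mathrm{PGL}_3(\RR)\) and \(\mathrm{PSL}_2(\RR)\). By Theorem~\ref{thm:promotion} the reparametrisations of a curve meet exactly the chambers of one orbit, so these chambers lie in one class. Conversely, along any isotopy we can continuously choose a real point that is not a flex and rotate it to \(\infty\). The isotopy then becomes a path in a single chamber.
\end{proof}

We refer to the class corresponding to the orbit of \(w\) as the \emph{class of \(w\)}.

\subsection{Solitary parameters}

Let \(\HH\) be the open upper half-plane and let \(f\) be any triple of real polynomials. A point \(u\in\HH\) is a \emph{solitary parameter} of \(f\) if \(f(u)\ne0\) and \([f(u)]\in\RR\PP^2\). It is \emph{transverse} if the map \([f]\) is transverse to \(\RR\PP^2\subset\CC\PP^2\) at \(u\). If the map is \((x(u),y(u))\) in real affine coordinates, this says that \(x'(u)\) and \(y'(u)\) are independent over \(\RR\). Equivalently, the map is an immersion at \(u\) and its tangent line is not real. We write \(\delta(f)\) for the number of solitary parameters.

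The two branches at a solitary node have distinct conjugate tangents. So for a nodal curve the solitary parameters are transverse, and they are in bijection with the solitary points.

\begin{Lemma}
\label{lem:stable}
Let \(K=\{u: r_1\le|u|\le r_2,\ \im u\ge0\}\), where \(0\le r_1<r_2\), and suppose \(f\times f'\) has no zero in \(K\). Consider real triples of bounded degree whose coefficients are sufficiently close to those of \(f\).
\begin{enumerate}
\item Their solitary parameters in \(K\) are bounded away from \(\RR\).
\item Suppose the solitary parameters of \(f\) in \(K\) are finite in number, transverse, and in the interior of \(K\). Then the same holds for the nearby triples, with the same number of solitary parameters.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vector
\[ P_f(u)=\frac{f(u)\times f(\bar u)}{\bar u-u} \]
is a polynomial in \(u\), \(\bar u\) and the coefficients of \(f\). It equals \(f\times f'\) on \(\RR\). Its zeros in \(K\) are therefore exactly the solitary parameters in \(K\), and the same is true for nearby triples. By compactness, the zeros for a nearby triple lie in a small neighbourhood of the zeros of \(P_f\). This proves~(1), and~(2) follows from the implicit function theorem.
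\end{proof}

To control solitary parameters near infinity we need one more quantity. For a triple of shape \(\lambda\), write \(f_j=u^{e_j}(1+c_j/u+\cdots)\) and put
\[ \beta(f)=\sum_{j=1}^3\nu_jc_j,\qquad (\nu_1,\nu_2,\nu_3)=\Bigl(\frac1a,\ -\frac1a-\frac1b,\ \frac1b\Bigr). \]
The sign \(\sigma_j\) of \(\nu_j\) does not depend on \(\lambda\): we have \(\sigma_1=\sigma_3=1\) and \(\sigma_2=-1\).

A triple of shape \(\lambda\) is \emph{good} if it is admissible, its solitary parameters are finite in number and transverse, and either \(m=1\) or \(\beta(f)\ne0\). The shape \((k,k,k)\) has \(m=1\), so an admissible triple of this shape defining a nodal curve is good.

\begin{Lemma}
\label{lem:nodal}
Let \(f\) be a good triple of shape \((k,k,k)\). There are real nodal rational curves of degree \(d\) arbitrarily close to \([f]\). Those that are sufficiently close lie in the same chamber and have \(\delta(f)\) solitary points.
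\end{Lemma}

\begin{proof}
Nodal curves form a nonempty Zariski open subset of the Grassmannian, whose real points are dense in the real Grassmannian. Chambers are open. The curve \([f]\) is an immersion at \(\infty\) as well, because the degrees are \(d\), \(d-1\) and \(d-2\). Choose a circle \(|u|=R\) containing no solitary parameter. Apply Lemma~\ref{lem:stable} inside it, and again outside it in the coordinate \(-1/u\).
\end{proof}

\section{Adding a box}
\label{sec:adding}

We now run one step of White's limit backwards, and determine how many solitary parameters it creates.

Fix a partition \(\lambda\) of \(n\), and a row \(i\in\{1,2,3\}\) in which a box can be added to give a partition \(\mu\). Let \(m'\) be the value of \(m\) for \(\mu\). For a triple \(f\) of shape \(\lambda\), let \(f^{[t]}\) be the triple of shape \(\mu\) obtained by replacing \(f_i\) with \((u-t)f_i\). We write \(\eps=1/t\). Using the factor \(1-\eps u\) in place of \(u-t\) changes neither the span nor the solitary parameters.

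\subsection{The label}

\begin{Lemma}
\label{lem:label}
If \(f\) is admissible with label \(w\), then for large \(t\) the triple \(f^{[t]}\) is admissible with label \(wi\).
\end{Lemma}

\begin{proof}
Let \(x\mapsto f_x\) be an analytic family of triples of shape \(\lambda\), defined near \(0\in\RR^n\) and equal to \(f\) at \(0\). Let \(V(x,\eps)\) be the span of the triple obtained from \(f_x\) by multiplying its \(i\)th entry by \(1-\eps u\). The Wronskian of this triple has the form
\[ -\eps\Delta_\mu u^{n+1}+\bigl(\Delta_\lambda+O(\eps)\bigr)u^n+\cdots, \]
and at \(\eps=0\) it is \(\Wr(f_x)\). For \((x,\eps)\) near zero it has \(n\) simple real roots \(z_1,\dots,z_n\), analytic in \((x,\eps)\). The reciprocal of the remaining root is also analytic, and
\begin{equation}
\label{eq:last-root}
 1/z_{n+1}=(\Delta_\mu/\Delta_\lambda)\,\eps+O(\eps^2),\qquad \Delta_\mu/\Delta_\lambda>0.
\end{equation}
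Hence the spaces \(V(x,\eps)\), for small \(x\) and small \(\eps>0\), are admissible and lie in a single chamber.

Choose the family so that \(x\) is a local coordinate on \(\Omega_\lambda\). By Theorem~\ref{thm:MTV} the map \(x\mapsto(z_1,\dots,z_n)\) is a local diffeomorphism when \(\eps=0\). So there is a path \(x(\eps)\), with \(x(0)=0\), along which \(z_1,\dots,z_n\) are constant. As \(\eps\) decreases to zero, \(z_{n+1}\to+\infty\) and \(V(x(\eps),\eps)\) tends to the span of \(f\). This is the limit of Theorem~\ref{thm:White}.
\end{proof}

\subsection{The binomial curve}
\label{sec:binomial}

Substitute \(u=tv\) in \(f^{[t]}\) and rescale its entries to be monic in \(v\). As \(t\to\infty\) the result converges to the triple \(B\) of shape \(\mu\) given by
\[ B_i=v^{e_i}(v-1),\qquad B_j=v^{e_j}\quad(j\ne i). \]
Note that \(\beta(B)\) is nonzero and has sign \(-\sigma_i\).

Let \(j<l\) be the two indices other than \(i\), and put \(D=e_j-e_l\). Thus \(D\) equals \(b\), \(a+b\) or \(a\) according as \(i\) is \(1\), \(2\) or \(3\). Since \(B_j/B_l=v^D\), the vector \(B\times B'\) has no zero in \(\CC\setminus\{0\}\).

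\begin{Lemma}
\label{lem:binomial}
The triple \(B\) has \(\frac12(D+1-m-m')\) solitary parameters, and all of them are transverse.
\end{Lemma}

\begin{proof}
Put \(A=e_i-e_l\), so that \(m=\gcd(A,D)\) and \(m'=\gcd(A+1,D)\). A point \(v\in\HH\) of modulus \(r\) and argument \(\theta\) is a solitary parameter if and only if \(v^D\) and \(v^A(v-1)\) are real. That is,
\[ \theta=\pi s/D\ \text{ for an integer } 1\le s\le D-1,\qquad r\sin(A+1)\theta=\sin A\theta. \]
The two sines cannot vanish together, as \(0<\theta<\pi\). So a given \(s\) contributes one solution if the product \(\sin A\theta\,\sin(A+1)\theta\) is positive, and none otherwise. The function \(\im v^D\) vanishes to first order on the ray, and the solution is a simple zero along the ray, so it is transverse.

The first sine vanishes for \(m-1\) values of \(s\), and the second for \(m'-1\) values. Replacing \(s\) by \(D-s\) reverses the sign of the product. It is therefore positive for exactly half of the remaining \(D+1-m-m'\) values.
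\end{proof}

\subsection{The neck}

Between the scales \(|u|\approx1\) and \(|u|\approx t\), the curve is close to \([u^{e_1}:u^{e_2}:u^{e_3}]\). This monomial map sends \(m-1\) whole rays of \(\HH\) into \(\RR\PP^2\), so the count depends on terms of the next order.

\begin{Lemma}
\label{lem:neck}
Fix \(\lambda\) and \(M>1\). For every sufficiently large \(R\), the following holds for all triples \(f\) of shape \(\lambda\) whose coefficients are at most \(M\) in absolute value, and which satisfy \(m=1\) or \(|\beta(f)|\ge1/M\).
\begin{enumerate}
\item The triple \(f\) has no solitary parameter with \(|u|\ge R\).
\item For large \(t\), the number of solitary parameters of \(f^{[t]}\) with \(R\le|u|\le t/R\) is \(m-1\) if \(\sigma_i\beta(f)<0\), and zero otherwise. They are all transverse.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove both parts together, taking \(\eps=0\) in~(1). Let \(u\in\HH\) be a point of the region in question, with modulus \(r\) and argument \(\theta\). Write \(\beta=\beta(f)\) and
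\[ \kappa=1/r+\eps r\le2/R. \]
All implied constants depend only on \(\lambda\) and \(M\).

Write the coordinates of the curve as \(u^{e_j}\exp\varphi_j(u)\). Here \(\varphi_j\) is the sum of \(\log(1-\xi/u)\) over the roots \(\xi\) of \(f_j\), together with \(\log(1-\eps u)\) if \(j=i\). This is a Laurent series with real coefficients. Since \(|\sin p\theta|\le|p|\sin\theta\) for all integers \(p\), we have
\begin{equation}
\label{eq:phi-bounds}
 \im\varphi_j=O(\kappa\sin\theta),\qquad u\varphi_j'=O(\kappa).
\end{equation}
Put
\[ X=\log u+\frac{\varphi_1-\varphi_2}{a},\qquad Y=\log u+\frac{\varphi_2-\varphi_3}{b},\qquad Z=X-Y=\sum_j\nu_j\varphi_j. \]
Then
\begin{equation}
\label{eq:Z}
 Z=\frac{\beta}{u}-\nu_i\eps u+O(\kappa^2),\qquad uZ'=-\frac{\beta}{u}-\nu_i\eps u+O(\kappa^2).
\end{equation}

The ratios of consecutive coordinates are \(\exp(aX)\) and \(\exp(bY)\). So \(u\) is a solitary parameter if and only if \(\im X\in\frac\pi a\ZZ\) and \(\im Y\in\frac\pi b\ZZ\). By~\eqref{eq:phi-bounds}, when \(R\) is large, \(\im X\) and \(\im Y\) lie in \((0,\pi)\) and differ by less than \(\pi/(ab)\). The condition is therefore equivalent to
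\begin{equation}
\label{eq:neck-condition}
 \im X=\alpha\ \text{ for some } \alpha\in\Bigl\{\frac{\pi}{m},\dots,\frac{(m-1)\pi}{m}\Bigr\},\qquad \im Z=0.
\end{equation}
If \(m=1\) there are no solutions and we are done.

Suppose \(m>1\) and fix \(\alpha\). On each semicircle \(\im X\) increases from \(0\) to \(\pi\), because \(\partial_\theta\im X=\re(uX')=1+O(\kappa)\). So the first equation of~\eqref{eq:neck-condition} defines a smooth arc \(\theta=\theta(r)\), with
\[ \theta(r)=\alpha+O(\kappa),\qquad r\theta'(r)=-\frac{\im(uX')}{\re(uX')}=O(\kappa). \]
Let \(h(r)\) be the value of \(\im Z\) on this arc. From~\eqref{eq:Z} we obtain
\begin{align}
 h(r)&=-\Bigl(\frac\beta r+\nu_i\eps r\Bigr)\sin\alpha+O(\kappa^2), \label{eq:h}\\
 rh'(r)&=\Bigl(\frac\beta r-\nu_i\eps r\Bigr)\sin\alpha+O(\kappa^2). \label{eq:h-prime}
\end{align}

If \(\eps=0\), or if \(\beta\) and \(\nu_i\) have the same sign, the main term of~\eqref{eq:h} is at least a fixed positive multiple of \(\kappa\) in absolute value. For large \(R\) the function \(h\) then has no zero.

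If \(\eps>0\) and the signs are opposite, the same reasoning applied to~\eqref{eq:h-prime} shows that \(h'\) has no zero. For large \(R\), and then large \(t\), equation~\eqref{eq:h} shows that \(h(R)\) has the sign of \(-\beta\) and \(h(t/R)\) has the sign of \(-\nu_i\). Hence \(h\) has exactly one zero. The differentials of \(\im X\) and \(\im Z\) are independent there, which is transversality. There are \(m-1\) choices of \(\alpha\).
\end{proof}

\subsection{The inductive step}

\begin{Proposition}
\label{prp:step}
Let \(f\) be a good triple of shape \(\lambda\). For large \(t\) the triple \(f^{[t]}\) is good, \(\beta(f^{[t]})\) has sign \(-\sigma_i\), and
\[ \delta(f^{[t]})=\delta(f)+\frac{D+1-m-m'}{2}+
\begin{cases} m-1&\text{if }\sigma_i\beta(f)<0,\\ 0&\text{otherwise.}\end{cases} \]
\end{Proposition}

\begin{proof}
Admissibility follows from Lemma~\ref{lem:label}. Passing from \(f\) to \(f^{[t]}\) replaces \(c_i\) by \(c_i-t\) and leaves the other \(c_j\) unchanged, which gives the sign of \(\beta(f^{[t]})\).

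Let \(\tilde f\) be the rescaled triple in the variable \(v=u/t\). It tends to \(B\), and \(\beta(B)\ne0\). So Lemma~\ref{lem:neck}(1) applies to \(\tilde f\), for the shape \(\mu\), with one value of \(M\) for all large \(t\). Choose \(R\) large enough for this, and for Lemma~\ref{lem:neck}(2) to apply to \(f\). Enlarge it so that all solitary parameters of \(f\) have \(|u|<R\), and all those of \(B\) have \(1/R<|v|<R\).

For large \(t\) we count in four regions.
\begin{itemize}
\item On \(|u|\le R\) there are \(\delta(f)\) solitary parameters, by Lemma~\ref{lem:stable}, since \((1-\eps u)f_i\) tends to \(f_i\).
\item On \(R\le|u|\le t/R\) their number is given by Lemma~\ref{lem:neck}(2).
\item On \(t/R\le|u|\le Rt\) there are \(\frac12(D+1-m-m')\), by Lemmas~\ref{lem:stable} and~\ref{lem:binomial}.
\item On \(|u|\ge Rt\) there are none, by Lemma~\ref{lem:neck}(1).
\end{itemize}
All of them are transverse. By Lemma~\ref{lem:stable} none lies on a circle separating two regions.
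\end{proof}

\begin{Remark}
By Pick's theorem, \(\frac12(D+1-m-m')\) counts the lattice points inside the triangle whose vertices are the origin and the points \((a,b)\) for \(\lambda\) and for \(\mu\). The triangles of two consecutive steps share an edge with \(m-1\) interior lattice points. These points contribute exactly when the two triangles lie on opposite sides of the edge.
\end{Remark}

\subsection{Summing the contributions}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The triple \((u^2,u,1)\) of empty shape is good and has no solitary parameters. Adding boxes in rows \(w_1,w_2,\dots\), with parameters \(t_1\ll t_2\ll\cdots\), produces the triple \(f\) in~\eqref{eq:model}. By Lemma~\ref{lem:label} and Proposition~\ref{prp:step} it is good and has label \(w\). By Lemma~\ref{lem:nodal} it remains to show that \(\delta(f)=\delta(w)\).

Let \(D_n\) be the value of \(D\) at the \(n\)th step. After that step \(\beta\) has sign \(-\sigma_{w_n}\). So the neck in the following step contributes \(m_n-1\) if \(n\) is not a turn, and zero if it is. Since \(m_0=m_{3k}=1\),
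\begin{align}
 \delta(f)&=\sum_{n=1}^{3k}\frac{D_n+1-m_{n-1}-m_n}{2}+\sum_{\substack{1\le n<3k\\ n\text{ not a turn}}}(m_n-1)\notag\\
 &=\frac12\sum_{n=1}^{3k}(D_n-1)-\sum_{n\text{ a turn}}(m_n-1). \label{eq:area}
\end{align}
With \(\lambda=\lambda^{(n-1)}\), the number \(D_n-1\) equals \(\lambda_2-\lambda_3\), \(\lambda_1-\lambda_3+1\) or \(\lambda_1-\lambda_2\) according as \(w_n\) is \(1\), \(2\) or \(3\). As \(N_{ij}+N_{ji}=k^2\) for \(i\ne j\),
\begin{align*}
 \sum_n(D_n-1)&=(N_{21}-N_{31})+(N_{12}-N_{32}+k)+(N_{13}-N_{23})\\
 &=k^2+k-2N_{31}.
\end{align*}
Thus~\eqref{eq:area} equals \(\delta(w)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-values}]
We show by induction on \(k\) that \(\delta(w)\) takes every value from \(k\) to \(g\). For \(k=1\) we have \(\delta(123)=1\). By~\eqref{eq:area}, appending \(123\) to a word of rectangular shape increases \(\delta\) by one. For \(k\ge2\) the induction hypothesis therefore gives the values \(k,\dots,g-k+1\).

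For \(0\le j\le k-1\), consider the lattice word
\[ w=1^{k-1}\,2^{k-1}\,3^j\,1\,3^{k-1-j}\,2\,3. \]
It has \(N_{31}(w)=j\). Its turns are at the shapes \((k-1,0,0)\), \((k-1,k-1,0)\), \((k,k-1,k-1)\) and \((k,k,k-1)\), each of which has \(m=1\). So \(\delta(w)=g-j\).
\end{proof}

\begin{Example}
For quartics the orbits of promotion are
\[ \{112233,\ 121323\}\quad\text{and}\quad\{123123,\ 121233,\ 112323\}. \]
The function \(\delta\) is \(3\) on the first and \(2\) on the second. For quintics,
\[ \pr(111232323)=112323123,\qquad \delta(111232323)=5,\qquad \delta(112323123)=3. \]
By Corollary~\ref{cor:orbits} this already disproves the conjecture.
\end{Example}

\section{The two signs agree}
\label{sec:signs}

We prove Theorem~\ref{thm:sign} by expressing each sign in terms of the number of inversions \(\inv(w)=N_{21}+N_{31}+N_{32}\) of the label.

\subsection{The Welschinger sign}

The next lemma is the familiar fact that the parity of the number of solitary points is constant in a family of immersed real curves (compare~\cite{Wel05}).

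\begin{Lemma}
\label{lem:parity}
Any two good triples of shape \((k,k,k)\) in the same chamber have the same number of solitary parameters modulo~\(2\).
\end{Lemma}

\begin{proof}
The monic bases of a given space form an affine space, so the two triples can be joined by a smooth path of admissible triples. By Lemma~\ref{lem:neck}(1), Lemma~\ref{lem:stable}(1) and compactness, all solitary parameters along the path lie in the interior of one closed disc in \(\HH\). We obtain a homotopy of maps from this disc to \(\CC\PP^2\), during which its boundary avoids \(\RR\PP^2\). The intersection number with \(\RR\PP^2\) is then constant modulo~\(2\).
\end{proof}

\begin{Lemma}
\label{lem:inversions}
For every lattice word \(w\) of shape \((k,k,k)\), we have \(g-\delta(w)\equiv\inv(w)\pmod 2\).
\end{Lemma}

\begin{proof}
Both sides are zero for \(1^k2^k3^k\). Any other word has two adjacent letters \(ji\) with \(j>i\). Exchanging them gives a lattice word with one inversion fewer, so it is enough to show that the exchange alters the parity of \(\delta\).

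If \(ji=31\), then \(N_{31}\) drops by one, while the turns and the shapes at the turns are unchanged.

Otherwise one of the two letters is \(2\), and \(N_{31}\) is unchanged. The letters \(1\), \(2\), \(3\) move the point \((a,b)\) by \(v_1=(1,0)\), \(v_2=(-1,1)\), \(v_3=(0,-1)\) respectively. Let \(P\) be the point reached just before the pair. The middle of the pair is a turn in both words, at \(P+v_j\) in one and at \(P+v_i\) in the other. Each end of the pair, at \(P\) and at \(P+v_i+v_j\), is a turn in exactly one of the two words. The exception is an end of the whole word, but there \(m=1\).

Now \(m-1\) is odd exactly when \((a,b)\in2\ZZ^2\). So modulo \(2\), the change in \(\delta\) is the number of the four points
\[ P,\qquad P+v_i,\qquad P+v_j,\qquad P+v_i+v_j \]
that lie in \(2\ZZ^2\). Since \(v_i\) and \(v_j\) form a basis of \(\ZZ^2\), this number is one.
\end{proof}

\subsection{The local degree}
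\label{sec:local-degree}

The real \emph{Wronski map} sends a space in \(\Omega_{(k,k,k)}\cong\RR^{3k}\) to its Wronskian, scaled to be a monic polynomial of degree \(3k\). By Theorem~\ref{thm:MTV} it is a local diffeomorphism on every chamber. Its \emph{local degree}, the sign of its Jacobian, is thus constant on each chamber. We choose orientations so that it is \(1\) on the chamber labelled \(1^k2^k3^k\).

The following is due to Eremenko and Gabrielov~\cite{EG02b}. We include the argument in our coordinates to make sure that the labels match.

\begin{Lemma}
\label{lem:local-degree}
The local degree on the chamber labelled \(w\) is \((-1)^{\inv(w)}\).
\end{Lemma}

\begin{proof}
Let \(z_1<\dots<z_n\) be the roots of the Wronskian after the first \(n\) steps in the construction of~\eqref{eq:model}. We claim that the Jacobian \(J_n=\partial(z_1,\dots,z_n)/\partial(t_1,\dots,t_n)\) is positive for \(t_1\ll\dots\ll t_n\), where \(J_0=1\).

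Apply the first paragraph of the proof of Lemma~\ref{lem:label}, with \(t_1,\dots,t_n\) as the parameters of the family. By~\eqref{eq:last-root}, the Jacobian of
\[ (t_1,\dots,t_n,\eps)\longmapsto(z_1,\dots,z_n,1/z_{n+1}) \]
at \(\eps=0\) is \(J_n\Delta_\mu/\Delta_\lambda\). Inverting the last coordinate in both source and target preserves the sign. The claim follows by induction.

Now list the same parameters by the boxes of the rectangle, row after row. The set \(U\) on which they are positive and increase along rows is connected, and the map \(U\to\Omega_{(k,k,k)}\) given by~\eqref{eq:model} does not depend on \(w\). This map is a local diffeomorphism. Indeed \(f_3(0)\ne0\) and \(f_2'(0)\ne0\), so each nearby space has a unique monic basis with \(f_1(0)=f_1'(0)=f_2(0)=0\), and the parameters are simple roots of this basis. Hence the Jacobian of this map has constant sign on \(U\).

The permutation between the two orderings of the parameters has \(\inv(w)\) inversions. The map from ordered roots to coefficients also has Jacobian of constant sign. So the local degree is \((-1)^{\inv(w)}\) times a sign independent of \(w\), which is \(1\) by our normalisation.
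\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let \(w\) be the label of \(C\). By Theorem~\ref{thm:count} and Lemma~\ref{lem:parity} we have \(\delta(C)\equiv\delta(w)\pmod2\). The result now follows from Lemmas~\ref{lem:inversions} and~\ref{lem:local-degree}.
\end{proof}

\section{Isotopies that change the number of solitary points}
\label{sec:isotopies}

To prove Theorem~\ref{thm:main} we insert the factor \(123\) into a word and compute the effect in two ways. After a rotation the insertion happens at the end of the word, where it creates one solitary point. Without the rotation it usually creates more.

\subsection{Inserting three flexes}

Let \(xy\) be a nonempty lattice word of rectangular shape with three rows, cut into two factors \(x\) and \(y\). Then \(x\,123\,y\) is again such a word.

\begin{Lemma}
\label{lem:insert-geometric}
If the class of \(xy\) contains a nodal curve with \(s\) solitary points, then the class of \(x\,123\,y\) contains a nodal curve with \(s+1\).
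\end{Lemma}

\begin{proof}
Let \(\ell\) be the length of \(x\). We first check that
\begin{equation}
\label{eq:rotate}
 \pr^{\ell+3}(x\,123\,y)=\pr^{\ell}(xy)\,123,
\end{equation}
which can also be read from the description of promotion by webs~\cite{PPR09}.

Suppose \(\ell\ge1\). Within the inserted factor, neither \(\lambda_1-\lambda_2\) nor \(\lambda_2-\lambda_3\) falls below its value at the start of the factor, and both return to these values at its end. So the positions \(p\) and \(q\) of Section~\ref{sec:promotion} lie outside the factor, and they mark the same letters as in \(xy\). Hence \(\pr(x\,123\,y)\) is \(\pr(xy)\) with \(123\) inserted after \(\ell-1\) letters. After \(\ell\) steps we reach \(123\,w\), where \(w=\pr^\ell(xy)\). Three more steps give \(12\,w\,3\), then \(1\,w\,23\), and then \(w\,123\). This proves~\eqref{eq:rotate}.

By Corollary~\ref{cor:orbits} the given nodal curve is represented by a good triple with label \(w\). Add boxes to it in rows \(1\), \(2\) and \(3\). The point \((a,b)\) passes through \((1,1)\), \((2,1)\), \((1,2)\) and \((1,1)\). So \(m=1\) throughout, and \(D\) takes the values \(1\), \(3\) and \(1\). By Lemma~\ref{lem:label} and Proposition~\ref{prp:step} we obtain a good triple with label \(w\,123\) and \(s+1\) solitary parameters. Lemma~\ref{lem:nodal} and~\eqref{eq:rotate} finish the proof.
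\end{proof}

\begin{Lemma}
\label{lem:insert-combinatorial}
If \(x\) ends in \(1111\), then \(\delta(x\,123\,y)>\delta(xy)+1\).
\end{Lemma}

\begin{proof}
Let \((a,b)\) be the point reached at the end of \(x\), and put \(S=a+b+1\). Since \(a\ge5\), we have \(S\ge7\). We use~\eqref{eq:area}.

The three new steps have \(D=b\), \(S\) and \(a\), so they add \(S-2\) to its first term. They create turns at \((a+1,b)\) and \((a,b+1)\). Since \(x\) ends in \(1\), there is no turn between \(x\) and the new factor. There is a turn between the new factor and \(y\) if and only if there was one between \(x\) and \(y\). Hence
\[ \delta(x\,123\,y)-\delta(xy)=S-\gcd(b,S)-\gcd(a,S). \]
The last two numbers are proper divisors of \(S\), and they are coprime because \(S-a-b=1\). They cannot both equal \(S/2\), so their sum is at most \(S/2+S/3\). The difference is therefore at least \(S/6>1\).
\end{proof}

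\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~(1), consider the word \(w^{(k)}=1^k(23)^k\). We have \(\delta(w^{(1)})=1\), and \(w^{(k)}\) is obtained from \(w^{(k-1)}\) by inserting \(123\) after the last \(1\). By Lemma~\ref{lem:insert-geometric} and induction, the class of \(w^{(k)}\) contains a nodal curve with \(k\) solitary points.

On the other hand \(N_{31}(w^{(k)})=0\). After each letter \(1\) or \(3\) we have \(b=1\), and so \(m=1\). Each letter \(2\) is followed by a turn, at which \(b=2\), and at these turns \(a\) takes the values \(k,k-1,\dots,1\). Therefore
\[ \delta(w^{(k)})=g-\lfloor k/2\rfloor. \]
By Theorem~\ref{thm:count} the same class contains a nodal curve with this many solitary points. For \(k\ge3\) we have \(g-k=k(k-1)/2>\lfloor k/2\rfloor\), so the two numbers differ.

For~(2), call a class \emph{constant} if all of its nodal curves have the same number of solitary points. Suppose a word \(w\) contains the factor \(1111123\), and write \(w=x\,123\,y\) with \(x\) ending in \(1111\). By Theorem~\ref{thm:count} and Lemma~\ref{lem:insert-geometric}, the class of \(w\) contains nodal curves with \(\delta(w)\) and with \(\delta(xy)+1\) solitary points. By Lemma~\ref{lem:insert-combinatorial} the class is not constant.

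The number of constant classes is thus at most the number of words of length \(3k\) in three letters that avoid this factor. Cutting a word into blocks of length seven bounds this number by
\[ 27^k\,(1-3^{-7})^{\lfloor 3k/7\rfloor}. \]
Orbits of promotion have at most \(3k\) elements. By the hook length formula, the total number of classes is at least
\[ \frac1{3k}\cdot\frac{2\,(3k)!}{k!\,(k+1)!\,(k+2)!}. \]
By Stirling's formula this is at least \(c\,27^k/k^5\) for a constant \(c>0\). The ratio of the two numbers tends to zero exponentially fast.
\end{proof}

\subsection{An explicit quintic}

\begin{Example}
\label{exm:quintic}
For \(0<t<15/16\), let \(C_t\) be the quintic
\[ u\longmapsto[\,u^5:u(u-t):u-1\,]. \]
Up to a constant its Wronskian is \(u^3(6u^2-15u+10t)\). It has two simple flexes at distinct positive points. Its only other ramification is at \(0\) and \(\infty\), where the orders of vanishing are \((0,1,5)\) and \((0,3,4)\). So \(C_t\) is an isotopy of maximally inflected curves.

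For \(u\in\HH\) put \(s=u+\bar u\) and \(p=u\bar u\). The ratios \(u(u-t)/(u-1)\) and \(u^5/(u-1)\) are real if and only if
\[ p=s-t\qquad\text{and}\qquad p\,(s^3-2sp)=s^4-3s^2p+p^2. \]
Eliminating \(p\), the solitary parameters correspond to the real solutions of
\[ s^3-s^2+2ts-\frac{t^2}{1-t}=0,\qquad s^2<4(s-t). \]
At such a parameter the first ratio equals \(s-t\), so distinct solutions give distinct points of the plane.

For \(t=1/9\) the roots of the cubic are \(1/6\) and \((5\pm\sqrt{13})/12\), and all three satisfy the inequality. For \(t=1/2\) the cubic is strictly increasing. Its one real root lies between \(0.64\) and \(0.65\), and satisfies the inequality. Thus \(C_{1/9}\) has three solitary points and \(C_{1/2}\) has one. The discriminant of the cubic is \(t^4(5-32t)/(1-t)^2\), and two solitary points merge at \(t=5/32\).
\end{Example}

\begin{thebibliography}{MTV09b}

\bibitem[BL26]{BL26}
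T.~Brazelton and J.~Levinson.
\newblock Twisted \(\mathbb{A}^1\)-degrees of Wronski maps.
\newblock arXiv:2610.23816, 2026.

\bibitem[EG02a]{EG02a}
A.~Eremenko and A.~Gabrielov.
\newblock Rational functions with real critical points and the B.~and M.~Shapiro conjecture in real enumerative geometry.
\newblock {\em Ann. of Math. (2)}, 155:105--129, 2002.

\bibitem[EG02b]{EG02b}
A.~Eremenko and A.~Gabrielov.
\newblock Degrees of real Wronski maps.
\newblock {\em Discrete Comput. Geom.}, 28:331--347, 2002.

\bibitem[KS03]{KS03}
V.~Kharlamov and F.~Sottile.
\newblock Maximally inflected real rational curves.
\newblock {\em Mosc. Math. J.}, 3:947--987, 2003.

\bibitem[MTV09a]{MTV09a}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock The B.~and M.~Shapiro conjecture in real algebraic geometry and the Bethe ansatz.
\newblock {\em Ann. of Math. (2)}, 170:863--881, 2009.

\bibitem[MTV09b]{MTV09b}
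E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock Schubert calculus and representations of the general linear group.
\newblock {\em J. Amer. Math. Soc.}, 22:909--940, 2009.

\bibitem[PPR09]{PPR09}
T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades.
\newblock Promotion and cyclic sieving via webs.
\newblock {\em J. Algebraic Combin.}, 30:19--41, 2009.

\bibitem[Pur10]{Pur10}
K.~Purbhoo.
\newblock Jeu de taquin and a monodromy problem for Wronskians of polynomials.
\newblock {\em Adv. Math.}, 224:827--862, 2010.

\bibitem[Pur13]{Pur13}
K.~Purbhoo.
\newblock Wronskians, cyclic group actions, and ribbon tableaux.
\newblock {\em Trans. Amer. Math. Soc.}, 365:1977--2030, 2013.

\bibitem[Sot]{SotL}
F.~Sottile.
\newblock Welschinger signs and the Wronski map (new conjectured reality).
\newblock Lecture on joint work with T.~Brazelton and S.~McKean.

\bibitem[Sot10]{Sot10}
F.~Sottile.
\newblock Frontiers of reality in Schubert calculus.
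\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 47:31--71, 2010.

\bibitem[Sot11]{Sot11}
F.~Sottile.
\newblock {\em Real solutions to equations from geometry}, volume~57 of {\em University Lecture Series}.
\newblock American Mathematical Society, 2011.

\bibitem[Spe14]{Spe14}
D.~E. Speyer.
\newblock Schubert problems with respect to osculating flags of stable rational curves.
\newblock {\em Algebr. Geom.}, 1:14--45, 2014.

\bibitem[Vir06]{Vir06}
O.~Viro.
\newblock Patchworking real algebraic varieties.
\newblock arXiv:math/0611382, 2006.

\bibitem[Wel05]{Wel05}
J.-Y. Welschinger.
\newblock Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry.
\newblock {\em Invent. Math.}, 162:195--234, 2005.

\bibitem[Whi19]{Whi19}
N.~White.
\newblock Labelling Schubert intersections in the Grassmanian.
\newblock arXiv preprint, December 2019.

\end{thebibliography}

\end{document}
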